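\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\So}{\mathsf{S}}
\newcommand{\Eo}{\mathsf{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stochastic averaging for spatial birth-and-death evolutions:\\
optimal rate, feedback and arbitrary mortality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\textbf{Abstract:}
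We consider an infinite birth-and-death system in $\R^d$ coupled to a fast birth-and-death environment, with Markov operator $L^+ + \frac1\e L^-$. Friesen and Kondratiev proved that, at high mortality, the state of the system converges on bounded time intervals to that of an averaged dynamics. We remove their Lyapunov conditions, their spectral gap condition and all their assumptions on the averaged rates. We let the environment depend on the system, and we obtain convergence uniformly on $[0,\infty)$. For polynomially bounded rates and an environment with a gap, the error has the optimal order $\e$, uniformly in time, whenever the Ruelle constants of the initial state are strictly smaller than those of the dynamics. When they are equal, convergence can be arbitrarily slow. Without high mortality of the system, the order $\e$ and a full expansion in powers of $\e$ persist as long as a Ruelle bound holds. This covers all finite times for the spatial logistic model with any mortality and for the Widom--Rowlinson dynamics with any activities. For convergence alone, an autonomous environment needs only a unique stationary state in place of high mortality.
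\end{quote}

\section{Introduction}
Spatial birth-and-death dynamics describe populations of point particles in $\R^d$ which appear and disappear at rates depending on the surrounding configuration. For infinite populations a standard approach is to solve the Fokker--Planck equation in a class of states whose correlation functions obey a Ruelle bound (see \cite{KKM08,FKK12,FK16b}). If the rates depend on a second population which evolves much faster, one expects that they may be replaced by their averages over its equilibrium.

Friesen and Kondratiev \cite{FK17} established this averaging principle for two infinite populations, using Kurtz's theorem on perturbed semigroups \cite{Kur73}. They assume that both populations are in a high-mortality regime, that both admit Lyapunov functions, and that the environment is autonomous and has a spectral gap. They impose three further conditions, (AV1)--(AV3), on the averaged rates, and leave open whether these are redundant. The conclusion is weak convergence on bounded time intervals, without a rate. In \cite{FK17b} they obtained the same conclusion for one model with low mortality, the spatial logistic model in a low-activity Glauber environment. These are the closest results known to us. Rates which are uniform in time are available for stochastic differential equations \cite{CDGOS,XZ26}.

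The aim of this work is to find the speed of convergence and to see which hypotheses can be dropped. At high mortality we show that (AV1) and (AV2) hold automatically, and that neither (AV3), nor the other Lyapunov conditions, nor the gap is needed. The environment may depend on the system, and the convergence is uniform on the whole time axis. With a gap and a growth condition, the error in the Ruelle norm is at most an explicit multiple of $\e$ (Theorem \ref{TH:HIGH}). The order $\e$ is optimal. On the other hand, the hypotheses of \cite{FK17} alone imply no rate at all (Theorem \ref{TH:SHARP}).

We then leave the high-mortality regime, first for the system (Theorem \ref{TH:LOW}) and then for the environment (Theorem \ref{TH:ENV}). The hierarchy of correlation functions can now be solved only for short times, with a loss in the Ruelle constant. Solutions can be continued by a priori bounds, as in \cite{KK16}; see \cite{DJ25} for a related device for mean-field hierarchies. For the error, however, interpolation with the a priori bound turns $O(\e)$ into $O(\e^{\theta})$, $\theta<1$, at every step. Our main idea is to propagate an expansion to \emph{all} orders in $\e$, since this property survives the interpolation.

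Section 2 contains the notation and the results. Section 3 gives a criterion for the Ruelle bound, applications, and the examples showing sharpness. The dynamics and the averaged rates are constructed in Section 4, and the averaging theorems are proved in Section 5. Sections 4 and 5 do not use Section 3.

\section{Statement of the results}

\subsection{Harmonic analysis on the configuration space}
We refer to \cite{KK02} for the facts recalled here. Let $X=X^+\cup X^-$ be the disjoint union of two copies of $\R^d$. Let $\Gamma^2=\Gamma^+\times\Gamma^-$ and $\Gamma_0^2=\Gamma_0^+\times\Gamma_0^-$ be the spaces of locally finite and of finite subsets of $X$. We write $\gamma^\pm=\gamma\cap X^\pm$ and regard $\Gamma_0^\pm$ as subsets of $\Gamma_0^2$. For a bounded Borel set $\Lambda\subset X$, let $\Gamma_\Lambda$ be the set of its finite subsets and $\chi_\Lambda$ the indicator of $\Gamma_\Lambda$. The Lebesgue--Poisson measure $\lambda=\sum_{n\geq0}\frac1{n!}dx^{\otimes n}$ satisfies
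\begin{equation}\label{IBP}
 \int\sum_{\xi\subset\eta}H(\xi,\eta\setminus\xi)\,d\lambda(\eta)=\iint H(\xi,\eta)\,d\lambda(\xi)\,d\lambda(\eta)
\end{equation}
whenever one side converges absolutely.

Let $B_{bs}$ consist of the bounded measurable functions supported in some set $\{\eta\in\Gamma_\Lambda:|\eta|\leq n\}$. Put $KG(\gamma)=\sum_{\eta\Subset\gamma}G(\eta)$, the sum over finite subsets, and $\mathcal{FP}=K(B_{bs})$. The correlation function $k_\mu$ of a finite measure $\mu$ is defined by
\[
 \int KG\,d\mu=\langle G,k_\mu\rangle:=\int Gk_\mu\,d\lambda,\qquad G\in B_{bs}.
\]
We write $k^+$ for the restriction of $k$ to $\Gamma_0^+$. Thus $k_\mu^+$ is the correlation function of the marginal $\mu^+$.

Fix $C_\pm>0$. For $0<r\leq1$ set
\[
 W_r(\eta)=(rC_+)^{|\eta^+|}(rC_-)^{|\eta^-|},\qquad \|k\|_r=\sup_\eta\frac{|k(\eta)|}{W_r(\eta)}.
\]
Let $\K_r$ be the space of measurable $k$ with $\|k\|_r<\infty$, and $\Pc_r$ the set of states (probability measures) with $k_\mu\in\K_r$. The same symbols are used for one component. For correlation functions, suprema are essential suprema. This causes no ambiguity, since by \eqref{IBP} all operators below map null functions to null functions. \emph{Bounded pointwise convergence} means pointwise convergence of a sequence bounded in $\K_1$.

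For a function $f$ on $\Gamma_0^2$ and disjoint $\xi,\eta$ put
\[
 \nabla_\xi f(\eta)=\sum_{\zeta\subset\xi}(-1)^{|\xi\setminus\zeta|}f(\eta\cup\zeta),\qquad
 [f](\eta)=\int|\nabla_\xi f(\eta)|\,W_1(\xi)\,d\lambda(\xi).
\]
We extend $f$ to infinite configurations by $f(\gamma)=\sum_{\xi\Subset\gamma}\nabla_\xi f(\emptyset)=\lim_{\Lambda\uparrow X}f(\gamma\cap\Lambda)$ wherever the series converges absolutely.

Let $\mathcal X_\Lambda$ be the space of measurable functions supported in $\Gamma_\Lambda$ which grow at most exponentially in $|\eta|$. By \eqref{IBP}, the operators
\[
 \Hc k(\eta)=\int(-1)^{|\xi|}k(\eta\cup\xi)\,d\lambda(\xi),\qquad \Dc p(\eta)=\int p(\eta\cup\xi)\,d\lambda(\xi)
\]
are mutually inverse on $\mathcal X_\Lambda$. For $k\in\mathcal X_\Lambda$ and exponentially bounded $f$, \eqref{IBP} also gives
\begin{equation}\label{EQ:DUAL}
 \int\nabla_\xi f(\eta')\,k(\eta\cup\xi)\,d\lambda(\xi)=\int f(\eta'\cup\zeta)\,\Hc k(\eta\cup\zeta)\,d\lambda(\zeta).
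\end{equation}
Under $\mu\in\Pc_1$ the law of $\gamma\cap\Lambda$ has the $\lambda$-density $\Hc(\chi_\Lambda k_\mu)$. We use two consequences.
\begin{enumerate}
 \item[(F1)] The total variation distance between the laws of $\gamma\cap\Lambda$ under $\mu,\nu\in\Pc_1$ is at most $\int_{\Gamma_\Lambda}2^{|\eta|}|k_\mu-k_\nu|\,d\lambda$.
 \item[(F2)] Let $k_n$ be correlation functions of finite measures, bounded in $\K_1$, and let $\langle G,k_n\rangle\to\langle G,k\rangle$ for all $G\in B_{bs}$. Then $k$ is the correlation function of a measure of mass $k(\emptyset)$. Indeed, the densities $\Hc(\chi_\Lambda k)$ are non-negative and consistent, so Kolmogorov's theorem applies.
\end{enumerate}

\subsection{The system and the environment}
Let $d^\pm,b^\pm:X^\pm\times\Gamma_0^2\to[0,\infty)$ be measurable. The system $(+)$ and the environment $(-)$ have the Markov operators
\[
 L^\pm F(\gamma)=\sum_{x\in\gamma^\pm}d^\pm(x,\gamma\setminus x)\big(F(\gamma\setminus x)-F(\gamma)\big)+\int_{X^\pm}b^\pm(x,\gamma)\big(F(\gamma\cup x)-F(\gamma)\big)dx.
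\]
All four rates may depend on both components. We say that there is \emph{no feedback} if $d^-,b^-$ do not depend on $\gamma^+$. Put
\begin{align*}
 M_\pm(\eta)&=\sum_{x\in\eta^\pm}d^\pm(x,\eta\setminus x),\qquad M_*=\inf_{\eta^-\neq\emptyset}M_-(\eta),\\
 c_\pm(\eta)&=\sum_{x\in\eta^\pm}\Big([d^\pm(x,\cdot)](\eta\setminus x)+\frac1{C_\pm}[b^\pm(x,\cdot)](\eta\setminus x)\Big).
\end{align*}
We work with the following conditions.
\begin{enumerate}
 \item[(A1)] There are $A,\nu\geq0$ with $b^\pm(x,\eta)+d^\pm(x,\eta)\leq Ae^{\nu|\eta|}$.
 \item[(A2)] There are $q\in(0,1)$ and $\kappa_\pm\geq0$ with $c_\pm(\eta)\leq(1+q)M_\pm(\eta)+\kappa_\pm|\eta^\pm|$.
 \item[(A3)] $\kappa_-=0$, and $M_-(\eta)>0$ whenever $\eta^-\neq\emptyset$.
\end{enumerate}
\begin{remark}
Condition (A1) corresponds to (E1), (S1) of \cite{FK17}. The high-mortality conditions (E2), (S2) of that paper are (A2) with $\kappa_\pm=0$. General $\kappa_\pm$ only ask that they hold after a large constant has been added to the death rates. In \cite{FK17} it is also assumed that there is no feedback and that $M_*>0$, which gives the spectral gap.
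\end{remark}

For $G\in B_{bs}$ one has
\begin{equation}\label{EQ:LK}
 L^\pm KG(\gamma)=\sum_{\eta\Subset\gamma}\Big(-G(\eta)\sum_{x\in\eta^\pm}d^\pm(x,\gamma\setminus x)+\int_{X^\pm}G(\eta\cup x)\,b^\pm(x,\gamma)\,dx\Big).
\end{equation}
Expand the rates by $f(\gamma)=\sum_{\xi\Subset\gamma\setminus\eta}\nabla_\xi f(\eta)$ and use \eqref{IBP}. For $\mu\in\Pc_1$ this gives $\int L^\pm KG\,d\mu=\langle G,L^{\Delta,\pm}k_\mu\rangle$, where
\begin{equation}\label{EQ:LD}
 L^{\Delta,\pm}k(\eta)=\sum_{x\in\eta^\pm}\int\Big(\nabla_\xi b^\pm(x,\eta\setminus x)\,k((\eta\setminus x)\cup\xi)-\nabla_\xi d^\pm(x,\eta\setminus x)\,k(\eta\cup\xi)\Big)d\lambda(\xi).
\end{equation}
All sums and integrals converge absolutely, because $c_\pm$ is exponentially bounded by (A1) and (A2). We abbreviate $\So=L^{\Delta,+}$ and $\Eo=L^{\Delta,-}$. Note that $(\Eo k)^+=0$.

A family of states $(\mu_t^\e)$ with correlation functions $k_t^\e$ is a \emph{solution in $\Pc_r$} of the Fokker--Planck equation if $\|k_t^\e\|_r$ is locally bounded in $t$ and
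\begin{equation}\label{FPE}
 \int F\,d\mu_t^\e=\int F\,d\mu_0+\int_0^t\!\!\int\Big(L^++\frac1\e L^-\Big)F\,d\mu_s^\e\,ds,\qquad F\in\mathcal{FP}.
\end{equation}
We write $k_0=k_{\mu_0}$ and choose versions of $k_t^\e$ which are continuous in $t$.

\begin{theorem}\label{TH:FPE}
Assume (A1) and (A2). Let $\kappa=\max\{\kappa_+,\kappa_-/\e\}$, $r_0\in(q,1]$ and $r_t=r_0e^{\kappa t/q}$. For each $\mu_0\in\Pc_{r_0}$, equation \eqref{FPE} has a solution on $\{t\geq0:r_t\leq1\}$ with $\|k_t^\e\|_{r_t}\leq\|k_0\|_{r_0}$. If $r<1$ or $\kappa=0$, there is at most one solution in $\Pc_r$ on any interval $[0,T]$. The same holds for one-component dynamics.
\end{theorem}
In particular the solution is global if $\kappa_\pm=0$, and the Lyapunov conditions (E3), (S3) of \cite{FK17} are not needed.

\subsection{The averaged process}
For $\zeta\in\Gamma_0^+$, the \emph{frozen environment} is the dynamics on $\Gamma^-$ with rates $d^-(x,\zeta\cup\cdot)$ and $b^-(x,\zeta\cup\cdot)$.

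\begin{theorem}\label{TH:AV}
Assume (A1)--(A3).
\begin{enumerate}
 \item[(a)] Each frozen environment has exactly one stationary state $\mu_\inv^\zeta$ in $\Pc_1$.
 \item[(b)] For $r\in(q,1]$ and $m\in\K_r$ on $\Gamma_0^+$, there is exactly one $\Pi m\in\K_r$ with $\Eo\Pi m=0$ and $(\Pi m)^+=m$. The operator $\Pi$ preserves $\|\cdot\|_r$ and bounded pointwise convergence.
 \item[(c)] The averaged rates
 \[
  \ol d(x,\zeta)=\int d^+(x,\zeta\cup\gamma^-)\,d\mu_\inv^{\zeta\cup x}(\gamma^-),\qquad
  \ol b(x,\zeta)=\int b^+(x,\zeta\cup\gamma^-)\,d\mu_\inv^{\zeta}(\gamma^-)
 \]
 satisfy (A1), and they satisfy (A2) with the same $C_+$, $q$ and $\kappa_+$. Their operator \eqref{EQ:LD} is $\ol L^\Delta m=(\So\Pi m)^+$.
\end{enumerate}
\end{theorem}
If $\mu\in\Pc_1$ is a state on $\Gamma^+$ supported in some $\Gamma_\Lambda$, the proof shows that $\Pi k_\mu$ is the correlation function of $\mu(d\zeta)\mu_\inv^\zeta(d\gamma^-)$. Without feedback, $\mu^\zeta_\inv=\mu_\inv$ does not depend on $\zeta$, the rates are those of \cite{FK17}, and $\Pi m=m\otimes k_\inv$ with $k_\inv=k_{\mu_\inv}$.

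Part (c) shows that (AV1) and (AV2) follow from the other assumptions, as was expected for (AV2) in \cite[Section 2.4]{FK17}. Theorem \ref{TH:FPE} then applies to the averaged rates without (AV3). We denote by $\ol\mu_t$ the solution of the averaged Fokker--Planck equation with $\ol\mu_0=\mu_0^+$, and by $\ol k_t$ its correlation function.

\subsection{Stochastic averaging principle}
For $\rho\in(q,1]$ we put $\lambda_0=(1-q/\rho)M_*$. We start with high mortality.

\begin{theorem}\label{TH:HIGH}
Assume (A1)--(A3) with $\kappa_+=0$, and let $\mu_0\in\Pc_1$.
\begin{enumerate}
 \item[(a)] For almost every $\eta$ and every $\delta>0$, as $\e\to0$,
 \[
  \sup_{t\geq0}|k_t^\e(\eta^+)-\ol k_t(\eta^+)|\to0,\qquad \sup_{t\geq\delta}|k_t^\e(\eta)-\Pi\ol k_t(\eta)|\to0.
 \]
 Hence $(\mu_t^\e)^+\to\ol\mu_t$ uniformly in $t\in[0,\infty)$, both on each $F\in\mathcal{FP}(\Gamma^+)$ and in total variation on each bounded region.
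 \item[(b)] Suppose also that $M_*>0$ and that, for some $\rho\in(q,1]$,
 \[
  \mu_0\in\Pc_\rho,\qquad \Theta:=\sup_\eta\rho^{|\eta|-1}c_+(\eta)<\infty.
 \]
 Then for all $t\geq0$ and $\e>0$
 \[
  \|(k_t^\e)^+-\ol k_t\|_1\leq\frac{4\Theta}{\lambda_0}\,\e\,\|k_0\|_\rho,\qquad
  \|k_t^\e-\Pi\ol k_t\|_1\leq\Big(\frac{4\Theta}{\lambda_0}\,\e+2e^{-\lambda_0t/\e}\Big)\|k_0\|_\rho.
 \]
 Without feedback, $c_+$ may be replaced in $\Theta$ by the function $\widetilde c_+$ formed in the same way from $d^+(x,\eta)-d^+(x,\eta^+)$ and $b^+(x,\eta)-b^+(x,\eta^+)$.
\end{enumerate}
\end{theorem}
Together with Theorems \ref{TH:FPE} and \ref{TH:AV}, part (a) contains the main theorem of \cite{FK17}. In (b), $\Theta$ is finite for every $\rho<1$ if the rates of the system are polynomially bounded. In all four examples of \cite[Section 3]{FK17}, including the one with exponential death rate, $\widetilde c_+$ is polynomially bounded. So (b) applies to them for every $\rho\in(q,1)$.

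If $\kappa_+>0$, the solution may leave $\Pc_1$ in finite time, as pure immigration shows. We therefore use the following condition, which is verified in Proposition \ref{PROP:R} for a general class of rates.
\begin{enumerate}
 \item[(R)] There are $\rho\in(q,1)$ and $A_0<\infty$ such that, for each $\e\in(0,1]$, equation \eqref{FPE} has a solution on $[0,T]$ with $\|k_t^\e\|_\rho\leq A_0$.
\end{enumerate}
A family $(k^\e)_{0<\e\leq1}$ is called \emph{expandable in $\K_r$} if there are $a_0,a_1,\ldots\in\K_r$ such that $\sup_\e\e^{-n}\|k^\e-\sum_{j<n}\e^ja_j\|_r<\infty$ for every $n$.

\begin{theorem}\label{TH:LOW}
Assume (A1)--(A3) with arbitrary $\kappa_+$, $M_*>0$ and (R). Let $b^+,d^+$ be bounded by a polynomial in $|\eta|$. Then the averaged equation has a unique solution in $\Pc_\rho$ on $[0,T]$. For each $r\in(\rho,1]$ there is $B<\infty$ such that
\[
 \|(k_t^\e)^+-\ol k_t\|_r\leq B\e,\qquad \|k_t^\e-\Pi\ol k_t\|_r\leq B\big(\e+e^{-\lambda_0t/\e}\big)
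\]
for $t\in[0,T]$ and $\e\in(0,1]$. Moreover, $(k_t^\e)_\e$ is expandable in $\K_r$ for each $t\in(0,T]$.
\end{theorem}

In the next result neither component has high mortality.

\begin{theorem}\label{TH:ENV}
Assume (A1), (A2) with arbitrary $\kappa_\pm$, and (R). Suppose that there is no feedback, that the environment has exactly one stationary state $\mu_\inv$ in $\Pc_\rho$, and that $k_\inv\leq W_1$. Then the equation averaged with respect to $\mu_\inv$ has a unique solution in $\Pc_\rho$ on $[0,T]$, and
\[
 \sup_{t\leq T}\Big|\int F\,d\mu_t^\e-\int F\,d\ol\mu_t\Big|\to0\quad(\e\to0),\qquad F\in\mathcal{FP}(\Gamma^+).
\]
\end{theorem}
We do not obtain a rate in this generality. The last result shows that the order $\e$ cannot be improved, and that for polynomially bounded rates the range $\rho<1$ cannot be extended to $\rho=1$.

\begin{theorem}\label{TH:SHARP}
Write $\mathrm{err}(\e)=|\int F\,d\mu_1^\e-\int F\,d\ol\mu_1|$, where $F$ counts the particles of the system in a unit cube.
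\begin{enumerate}
 \item[(a)] For some model satisfying the assumptions of Theorems \ref{TH:HIGH}(b) and \ref{TH:LOW}, $\mathrm{err}(\e)/\e$ has a positive limit as $\e\to0$.
 \item[(b)] Let $\omega(\e)>0$ tend to $0$ as $\e\to0$. There are polynomially bounded rates and a state $\mu_0\in\Pc_1$, satisfying all assumptions of the main theorem of \cite{FK17}, such that $\limsup_{\e\to0}\mathrm{err}(\e)/\omega(\e)=\infty$.
\end{enumerate}
\end{theorem}

\section{Examples}
For symmetric $\phi:\R^d\to[0,\infty]$ put $E_\phi(x,\gamma^\pm)=\sum_{y\in\gamma^\pm}\phi(x-y)$ and $\beta(\phi)=\int(1-e^{-\phi})dx$.

\subsection{Preliminaries}
The following criterion uses the positivity of the solution to discard terms of the hierarchy. This idea was used for the logistic model in \cite{KK16,FK17b}.

\begin{proposition}\label{PROP:R}
Assume (A1), (A2) and the following.
\begin{enumerate}
 \item[(i)] $d^-\geq d_0$ and $b^-\leq b_0$, where $d_0,b_0$ are environment rates satisfying (A1) and (A2) with the same $q$ and with $\kappa_-=0$.
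 \item[(ii)] There are $z,\ol a\geq0$, $\vartheta>0$ and a bounded kernel $a\geq0$ with $\int_Xa(x,y)dy\leq\ol a$ such that, for finite $\eta\subset\gamma$, we have $b^+(x,\gamma)\leq z+\sum_{y\in\gamma}a(x,y)$ and
 \[
  H(\eta):=\sum_{x\in\eta^+}\sum_{y\in\eta\setminus x}a(x,y)\leq\vartheta\sum_{x\in\eta^+}d^+(x,\gamma\setminus x)+z|\eta^+|.
 \]
\end{enumerate}
Let $\rho\in(q,1)$, let $R$ solve $\dot R=2z+\ol a(R+C_-)$ with $R(0)\geq\vartheta$, and put $V_t(\eta)=R(t)^{|\eta^+|}(\rho C_-)^{|\eta^-|}$. If $k_0\leq A_0V_0$ and $R(T)\leq qC_+$, then (R) holds.
\end{proposition}
\begin{proof}
Fix $\e$ and $r\in(\rho,1)$, and let $k_t$ belong to a solution in $\Pc_r$ on $[0,T']$ with $T'\leq T$. Write the operator \eqref{EQ:LD} for $d_0,b_0$ as $-M_0+J_0$, as in Section 4.1. Put $M'=\vartheta^{-1}\max\{H-z|\eta^+|,0\}$ and
\[
 J'k(\eta)=\sum_{x\in\eta^+}\Big(\Big(z+\sum_{y\in\eta\setminus x}a(x,y)\Big)k(\eta\setminus x)+\int_Xa(x,y)\,k((\eta\setminus x)\cup y)\,dy\Big).
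\]
The inequalities (i), (ii) pass to infinite $\gamma$ by taking limits. Inserting them in \eqref{EQ:LK} with $G\geq0$ gives $\partial_tk_t\leq(-M+J)k_t$ almost everywhere, where $M=M'+M_0/\e$ and $J=J'+|J_0|/\e$.

Since $H\leq\vartheta M'+z|\eta^+|$ and $\vartheta\leq R\leq C_+$, we have
\[
 J'V_t\leq R^{-1}\big(\vartheta M'+\dot R|\eta^+|\big)V_t\leq M'V_t+\partial_tV_t,\qquad |J_0|V_t\leq\frac q\rho M_0V_t.
\]
Thus $\partial_tV_t\geq(-M+J)V_t$. The same computation and $\vartheta\leq qC_+$ show that $(M,J)$ satisfies \eqref{EQ:J} for some $\kappa$. Lemma \ref{LEM:LIN}(c), applied to $\max\{k_t-A_0V_t,0\}$, yields $k_t\leq A_0V_t\leq A_0W_\rho$. By Theorem \ref{TH:FPE} the solution can now be continued in $\Pc_r$ for a time independent of $T'$. Finitely many steps reach $T$.
\end{proof}

\subsection{Logistic dynamics in a Glauber environment}
Let $d^-=1$, $b^-=z^-e^{-E_\psi(x,\gamma^-)}$ with $\beta(\psi)<\infty$, and
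\[
 d^+=m^++E_{a^-}(x,\gamma^+)+E_{\phi^-}(x,\gamma^-),\qquad b^+=E_{a^+}(x,\gamma^+)+E_{\phi^+}(x,\gamma^-).
\]
Here $m^+\geq0$ is arbitrary and $a^\pm,\phi^\pm$ are bounded and integrable. We assume that, for some $\vartheta>0$ and $z\geq0$,
\[
 \phi^+\leq\vartheta\phi^-,\qquad \sum_{x\in\eta^+}E_{a^+}(x,\eta^+\setminus x)\leq\vartheta\sum_{x\in\eta^+}E_{a^-}(x,\eta^+\setminus x)+z|\eta^+|.
\]
Then (ii) holds with the kernel given by $a^+$ and $\phi^+$. For any $C_\pm$ there is $\kappa_+$ such that $c_+\leq(1+\vartheta/C_+)M_++\kappa_+|\eta^+|$. Moreover $c_-\leq(1+z^-e^{C_-\beta(\psi)}/C_-)M_-$.

Suppose that $z^-e^{C_-\beta(\psi)}<C_-$ and $k_0\leq A_0R_0^{|\eta^+|}C_-^{|\eta^-|}$ for some $R_0\geq\vartheta$. After increasing $C_-$ slightly, we find $q<\rho<1$ such that (A3) holds and $k_0\leq A_0V_0$. Given $T$, choose $C_+\geq R(T)/q$. Proposition \ref{PROP:R} and Theorem \ref{TH:LOW} give the order $\e$ and the full expansion on $[0,T]$, for every mortality and every strength of the coupling. The model of \cite{FK17b} is the case $\phi^+=0$.

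The condition on $C_-$, which is also imposed in \cite{FK17,FK17b}, can be met only if $z^-\beta(\psi)<1/e$. Theorem \ref{TH:ENV} goes further. Let $\psi$ be continuous with compact support and $z^-\beta(\psi)<1$. Take $q=1/2$, $\rho=3/4$, a large $C_-\geq2z^-$, and $d_0=1$, $b_0=z^-$. Then (R) holds as before. Garcia and Kurtz \cite{GK06} construct the environment as a Markov process. They prove that it converges to a unique invariant law if the death rate is $1$ and adding a point $y$ changes the birth rate at $x$ by at most $\alpha(x,y)$, where $\sup_x\int\alpha(x,y)dy<1$. Here $\alpha=z^-(1-e^{-\psi(x-y)})$. This process is dominated by the one with $\psi=0$. Hence $k_\inv\leq(z^-)^{|\eta^-|}$, and from an initial state in $\Pc_\rho$ its laws form a solution in $\Pc_\rho$. By uniqueness in Theorem \ref{TH:FPE}, every stationary state in $\Pc_\rho$ is invariant for the process. So the averaging principle holds for all $z^-\beta(\psi)<1$.

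\subsection{Widom--Rowlinson dynamics}
Let $d^\pm=1$ and $b^\pm=z^\pm e^{-E_\phi(x,\gamma^\mp)}$, where $\beta(\phi)<\infty$ and $z^\pm>0$ are arbitrary (see \cite{FKKO15}). This model has feedback, and
\[
 c_\pm\leq\big(1+z^\pm e^{C_\mp\beta(\phi)}/C_\pm\big)|\eta^\pm|.
\]
Let $k_0\leq A_0R_0^{|\eta|}$ and $T>0$. Take $q=1/2$, $\rho=3/4$, $C_+=2(R_0+2z^+T)$, and then $C_-=2\max\{R_0,z^-e^{C_+\beta(\phi)}\}$. Conditions (A1)--(A3) hold with $M_*=1$, and Proposition \ref{PROP:R} applies with $a=0$, $d_0=1$, $b_0=z^-$. The state $\mu_\inv^\zeta$ is Poisson with intensity $z^-e^{-E_\phi(y,\zeta)}$. Therefore $\ol d=1$ and
\[
 \ol b(x,\gamma^+)=z^+\exp\Big(-z^-\int\big(1-e^{-\phi(x-y)}\big)e^{-E_\phi(y,\gamma^+)}dy\Big).
\]
For a hard core $\phi$ this is the area-interaction dynamics (see \cite{GK06}). By Theorem \ref{TH:LOW} it approximates the slow species to order $\e$ on every bounded time interval, for all activities.

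\subsection{A model with error of order $\e$}
We prove Theorem \ref{TH:SHARP}(a). Let $C_\pm=1$, $d^-=1$, $b^-=\frac12$, $b^+=0$ and $d^+=2+|\gamma^-\cap Q_x|$, where $Q_x$ is the unit cube centred at $x$. Then (A2) holds with $q=\frac12$ and $\kappa_\pm=0$. Let $k_0=2^{-|\eta|}$. The equations for $\eta^+=\{x\}$ form a closed system, solved by
\begin{gather*}
 k_t^\e(x\cup\eta^-)=g(t)\,h(t)^{|\eta^-\cap Q_x|}\,2^{-|\eta^-\setminus Q_x|},\\
 \dot g=-(2+h)g,\qquad \dot h=-h+\tfrac1\e\big(\tfrac12-h\big),\qquad g(0)=h(0)=\tfrac12.
\end{gather*}
Thus $\frac12-h(t)=\frac{\e}{2(1+\e)}(1-e^{-(1+1/\e)t})$. The averaged density is $\ol g(t)=\frac12e^{-5t/2}$, and so $g(1)/\ol g(1)=1+\e/2+O(\e^2)$. \qed

\subsection{Models with arbitrarily slow convergence}
We prove Theorem \ref{TH:SHARP}(b). In the model below, a tagged particle is influenced by rare crowded cells in which the system is faster than the environment.

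Let $C_\pm=1$, $d^-=1$ and $b^-=\frac12$. Choose disjoint unit lattice cubes $U_0$ and $U_j,U_j'$, $j\geq1$, and put
\[
 N_j=|\gamma^+\cap U_j|,\qquad Z_j=|\gamma^+\cap U_j'|,\qquad Y_j=|\gamma^-\cap U_j'|.
\]
Take integers $n_j\geq1$ and $w_j\in[0,\frac1{100}]$ with $\sum_jw_j/n_j!\leq\frac1{100}$, and let $f=\sum_{j\geq1}w_j\one_{\{N_j=n_j\}}Z_j$. Define
\[
\begin{array}{lll}
 d^+=1+\one_{\{N_0=0\}}f, & b^+=0, & x\in U_0,\\[2pt]
 d^+=16w_j, & b^+=0, & x\in U_j,\ j\geq1,\\[2pt]
 d^+=(1+\frac{N_j}{10})(1+\frac{Y_j}{10}),\quad & b^+=\frac1{10}(1+\frac{N_j}{10}),\quad & x\in U_j',
\end{array}
\]
and $d^+=1$, $b^+=0$ elsewhere. These rates are polynomially bounded.

\emph{The assumptions.} The bracket $[\,\cdot\,]$ is subadditive, and it is multiplicative for functions of disjoint regions. For the number $N$ of points in a unit cube, $[N]=N+1$, and $[\one_{\{N=n\}}]$ equals $e/(n-N)!$ if $N\leq n$ and $0$ otherwise. Hence the particles in $U_0$ contribute to $c_+-M_+$ only if there is exactly one of them. In that case they contribute at most
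\[
 e[f]\leq e^2\sum_{j\geq1}w_j\Big(\frac1{n_j!}+N_j+2Z_j\Big)\leq0.08+8\sum_{j\geq1}w_jN_j+0.16\sum_{j\geq1}Z_j.
\]
A particle in $U_j'$ contributes at most $0.21+0.11$ times its death rate, and this rate is at least $1$. Other particles contribute nothing. So (A2) holds with $q=\frac12$ and $\kappa_\pm=0$, and $M_*=1$. Conditions (AV1), (AV2) follow from Theorem \ref{TH:AV}. The birth rates grow at most linearly, which implies (E3), (S3) and (AV3) by \cite[Section 3.1]{FK17}.

\emph{The error.} Let $\mu_0$ consist of three independent parts: one uniform point of the system in $U_0$, a Poisson system configuration of intensity $1$ in $\bigcup_{j\geq1}U_j$, and a Poisson environment of intensity $\frac12$. Then $k_0\leq1$. By the proof of Theorem \ref{TH:FPE}, the solution is the limit of the laws of the finite-volume jump processes. In these processes the triples $(N_j,Z_j,Y_j)$ are independent and are not affected by the particle in $U_0$. Hence
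\begin{gather*}
 \int N_0\,d\mu_1^\e=\exp\Big(-1-\sum_j\Xi^\e(n_j,w_j)\Big),\\
 \Xi^\e(n,w)=-\log\mathbb E\exp\Big(-w\int_0^1\one_{\{N(s)=n\}}Z(s)\,ds\Big),
\end{gather*}
where $(N,Z,Y)$ is a triple with parameter $w$. The same formula holds for $\ol\mu_1$ with $\Xi^0$, which is obtained by replacing $Y$ by $\frac12$.

Given the paths of $N$ and $Y$, the variable $Z(s)$ is Poisson with mean $y(s)\leq\frac1{10}$, where
\[
 \dot y=\Big(1+\frac N{10}\Big)\Big(\frac1{10}-\Big(1+\frac Y{10}\Big)y\Big),\qquad y(0)=0.
\]
Also, $N(s)$ is Poisson with mean $e^{-16ws}$. Jensen's inequality gives $0\leq\Xi^\e(n,w)\leq w/n!$ for $\e\geq0$. Let $I^\e(n)$ be the value of $\mathbb E\int_0^1y\,ds$ when $N\equiv n$. The second moments of $Z(s)$ are bounded, and $N$ is constant on $[0,1]$ with probability tending to $1$ as $w\to0$. Therefore
\begin{equation}\label{EQ:W0}
 \lim_{w\to0}\frac{n!}{w}\,\Xi^\e(n,w)=\frac{I^\e(n)}e.
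\end{equation}
For fixed $\e$ and $N\equiv n\to\infty$, we have $y(s)\to1/(10+Y(s))$ at each continuity point $s>0$ of the step function $Y$. Since $Y(s)$ is Poisson with mean $\frac12$,
\begin{equation}\label{EQ:GAP}
 \lim_{n\to\infty}\big(I^\e(n)-I^0(n)\big)=\mathbb E\frac1{10+Y(0)}-\frac1{10.5}=:g_0>0\qquad\text{for every }\e>0.
\end{equation}
On the other hand, for fixed admissible $n,w$ we have $\Xi^\e(n,w)\to\Xi^0(n,w)$ as $\e\to0$. This is Theorem \ref{TH:HIGH}(a) for a model with only one non-zero $w_j$.

\emph{Choice of the parameters.} Let $p_i=10^{-3}/i!$. We split the indices $j$ into consecutive groups. Group $i$ consists of $l_i$ indices with a common value $n$ of $n_j$ and with $w_j=w=p_in!/l_i$. Its contribution $\Delta_i^\e=l_i(\Xi^\e-\Xi^0)(n,w)$ satisfies $|\Delta_i^\e|\leq p_i$.

Once the first $i-1$ groups are fixed, choose $\e_i<1/i$ with $\omega(\e_i)\leq p_i^2$ and $\sum_{i'<i}|\Delta_{i'}^{\e_i}|\leq p_i^2$. By \eqref{EQ:GAP} and \eqref{EQ:W0} we can choose first $n$ and then $l_i$ so large that $w\leq\frac1{100}$ and $\Delta_i^{\e_i}\geq g_0p_i/3$. Since $\sum_{i'>i}p_{i'}=o(p_i)$, we obtain $\sum_{i'}\Delta_{i'}^{\e_i}\geq(g_0/3-o(1))p_i$. Thus $\mathrm{err}(\e_i)\geq cp_i$ for $F=N_0$, some $c>0$ and all large $i$, whereas $\omega(\e_i)\leq p_i^2$. \qed

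\section{Proof of Theorem \ref{TH:FPE} and Theorem \ref{TH:AV}}

\subsection{Proof of Theorem \ref{TH:FPE}}
Separating the death terms with $\xi=\emptyset$ in \eqref{EQ:LD}, we write $\So=-M_++J_+$ and $\Eo=-M_-+J_-$. For an operator $J$ with a signed kernel, let $|J|$ be the operator with the total variation kernel. Then $|J_\pm|W_r\leq r^{-1}(c_\pm-M_\pm)W_r$. By (A2), the pair $M=M_++M_-/\e$, $J=J_++J_-/\e$ satisfies
\begin{equation}\label{EQ:J}
 |J|W_r\leq r^{-1}\big(qM+\kappa|\eta|\big)W_r,\qquad q<r\leq1.
\end{equation}
We solve the hierarchy pointwise in $\eta$, with a time-dependent weight as in Ovsyannikov's method. Differential equations are understood in integrated form.

\begin{lemma}\label{LEM:LIN}
Let $M\geq0$ and $J$ be any pair satisfying \eqref{EQ:J}. Let $r_0\in(q,1]$, $\theta=q/r_0$ and $r_t=r_0e^{\kappa t/q}\leq1$ on $[0,\tau]$. Let $k_0\in\K_{r_0}$ and $|f_t|\leq(\alpha M+g(t))W_{r_t}$, with $\alpha\geq0$ and bounded $g\geq0$.
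\begin{enumerate}
 \item[(a)] The equation $\partial_tk=(-M+J)k+f$ has exactly one solution on $[0,\tau]$ with initial value $k_0$ and $\sup_t\|k_t\|_{r_t}<\infty$. It satisfies
 \[
  \|k_t\|_{r_t}\leq\|k_0\|_{r_0}+\frac\alpha{1-\theta}+\int_0^tg(s)\,ds.
 \]
 \item[(b)] Let $\alpha=0$. Suppose that $k_0$, $f_t$ and the range of $J$ vanish on $\Gamma_0^+$, and that $(1-\theta)M\geq\lambda'$ off $\Gamma_0^+$. Then $k_t^+=0$ and
 \[
  \|k_t\|_{r_t}\leq e^{-\lambda't}\|k_0\|_{r_0}+\int_0^te^{-\lambda'(t-s)}g(s)\,ds.
 \]
 \item[(c)] Let $r<1$ or $\kappa=0$. If $(u_t)_{t\leq T}$ is bounded in $\K_r$ and $0\leq u_t\leq\int_0^te^{-(t-s)M}|J|u_s\,ds$ almost everywhere, then $u_t=0$ almost everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
Solutions are the fixed points of
\[
 (\Phi k)_t=e^{-tM}k_0+\int_0^te^{-(t-s)M}(Jk_s+f_s)\,ds.
\]
Put $\widetilde M=M+\kappa|\eta|/q$. If $\|k_s\|_{r_s}\leq y(s)$, then \eqref{EQ:J} gives
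\[
 \frac{|(\Phi k)_t|}{W_{r_t}}\leq e^{-t\widetilde M}\|k_0\|_{r_0}+\int_0^te^{-(t-s)\widetilde M}\big(\theta\widetilde My(s)+\alpha M+g(s)\big)ds.
\]
Applied to differences, this shows that $\Phi$ is a contraction with constant $\theta$ for the norm $\sup_t\|k_t\|_{r_t}$. The right-hand side is at most $y(t)$ if $y(0)\geq\|k_0\|_{r_0}$ and $\dot y+(1-\theta)\widetilde My\geq\alpha M+g$. The bound in (a) is such a function $y$. So is the bound in (b) off $\Gamma_0^+$, and in that case $\Phi k$ vanishes on $\Gamma_0^+$. Thus $\Phi$ preserves these bounds, which proves (a) and (b).

In (c) we may assume $r>q$ and take $r_0=r$. The same estimate gives $\sup_t\|u_t\|_{r_t}\leq\theta\sup_t\|u_t\|_{r_t}$ on an interval of fixed positive length. So $u$ vanishes there, and we iterate.
\end{proof}

\emph{Uniqueness.} For a solution of \eqref{FPE} we have $|k_t-k_s|\leq B|t-s|(c_++c_-/\e)W_1$ almost everywhere, with a constant $B$. It therefore has a version which is continuous in $t$ and solves $\partial_tk=(-M+J)k$ outside a null set. Apply Lemma \ref{LEM:LIN}(c) to the modulus of the difference of two solutions.

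\emph{Existence.} Let $k_t$ be given by Lemma \ref{LEM:LIN}(a) with $f=0$. We must show that it is a correlation function. As in \cite{FK16b,FK17} we pass to densities of finite systems, but a Kato-type inequality replaces the Lyapunov function.

Let $d,b$ equal $d^+,b^+$ on $X^+$ and $d^-/\e,b^-/\e$ on $X^-$. For bounded $\Lambda$, replace $b$ by $b_\Lambda=\one_\Lambda(x)b$ and $k_0$ by $\chi_\Lambda k_0$. Then \eqref{EQ:J} remains true, and $\Phi$ preserves functions supported in $\Gamma_\Lambda$. So the solution $k_t^\Lambda$ lies in $\mathcal X_\Lambda$. As $\Lambda\uparrow X$, each Picard iterate converges pointwise by dominated convergence. The contraction constant does not depend on $\Lambda$, so $k_t^\Lambda\to k_t$ boundedly and pointwise. By (F2) it suffices to show that $p_t=\Hc k_t^\Lambda\geq0$.

For $p\in\mathcal X_\Lambda$ put
\[
 j(x,\zeta)=b_\Lambda(x,\zeta)p(\zeta)-d(x,\zeta)p(\zeta\cup x),\qquad
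 L_\Lambda^*p(\zeta)=\sum_{x\in\zeta}j(x,\zeta\setminus x)-\int j(x,\zeta)\,dx.
\]
By (A1), $L_\Lambda^*p\in\mathcal X_\Lambda$, and all integrals below converge absolutely. By \eqref{EQ:DUAL}, the truncated hierarchy operator maps $\Dc p$ to $\sum_{x\in\eta}\int j(x,(\eta\setminus x)\cup\zeta)\,d\lambda(\zeta)$. This equals $\Dc L_\Lambda^*p(\eta)$, because the remaining two terms of $\Dc L_\Lambda^*p$ cancel by \eqref{IBP}. Hence $\partial_tp_t=L_\Lambda^*p_t$. Let $j_t$ be formed from $p_t$. For almost all $t$,
\[
 \frac d{dt}\int|p_t|\,d\lambda=\iint\big(\operatorname{sgn}p_t(\zeta\cup x)-\operatorname{sgn}p_t(\zeta)\big)\,j_t(x,\zeta)\,dx\,d\lambda(\zeta)\leq0,
\]
since $b_\Lambda,d\geq0$ make the integrand non-positive. Now $p_0$ is a probability density and $\int p_t\,d\lambda=k_t^\Lambda(\emptyset)=1$. So $\int|p_t|\,d\lambda\leq\int p_t\,d\lambda$, that is, $p_t\geq0$. The proof for one component is identical. \qed

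\medskip
The equation for $p_t$ is the forward Kolmogorov equation of the jump process in $\Lambda$, whose law is the minimal non-negative solution. If this process does not explode, as in Section 3.5, its law has mass one and therefore equals $p_t\,d\lambda$.

\subsection{Proof of Theorem \ref{TH:AV}}
(b) We use a Kirkwood--Salsburg equation, as in \cite{FKK12,FK17}. The conditions $\Eo h=0$ and $h^+=m$ say that $h$ is a fixed point of the map
\[
 \Psi h=m\ \text{ on }\Gamma_0^+,\qquad \Psi h=M_-^{-1}J_-h\ \text{ elsewhere}.
\]
This is a contraction of $\K_r$ with constant $q/r$, and it preserves the ball of radius $\|m\|_r$. The iterates $\Psi^n0$ depend continuously on $m$ under bounded pointwise convergence. They converge uniformly for $m$ in bounded sets, so $\Pi$ has the same continuity.

(a) The frozen rates satisfy (A1)--(A3) on $X^-$, since freezing removes the terms with $\xi^+\neq\emptyset$ from $c_-$. The argument for (b) gives a unique stationary solution $k_\inv^\zeta\in\K_1$ of the frozen hierarchy with value $1$ at $\emptyset$. It has norm $1$ and is jointly measurable in $(\zeta,\eta^-)$.

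Let $k_t$ belong to the frozen evolution started from the empty configuration, and put $\varphi=\limsup_{t\to\infty}|k_t-k_\inv^\zeta|$. Then $\varphi(\emptyset)=0$. Variation of constants and dominated convergence give $\varphi\leq M_-^{-1}|J_-|\varphi\leq q\|\varphi\|_1W_1$ elsewhere, with the frozen $M_-,J_-$. So $\varphi=0$, and by (F2) $k_\inv^\zeta$ is the correlation function of a state.

(c) We have
\[
 0\leq\ol d(x,\zeta)=\int_{\Gamma_0^-}\nabla_{\xi^-}d^+(x,\zeta)\,k_\inv^{\zeta\cup x}(\xi^-)\,d\lambda(\xi^-)\leq c_+(\zeta\cup x),
\]
and similarly $0\leq\ol b(x,\zeta)\leq C_+c_+(\zeta\cup x)$. This gives (A1).

Let $m\in\K_1$ be supported in $\Gamma_\Lambda$, $\Lambda\subset X^+$. Put $p=\Hc m$ and
\[
 h(\eta)=\int_{\Gamma_0^+}p(\eta^+\cup\zeta)\,k_\inv^{\eta^+\cup\zeta}(\eta^-)\,d\lambda(\zeta).
\]
Then $h\in\K_1$ and $h^+=m$. Let $f$ be one of the functions $d^\pm(x,\cdot)$, $b^\pm(x,\cdot)$. Applying \eqref{EQ:DUAL} in the variable $\xi^+$ gives
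\begin{multline}\label{EQ:SKEW}
 \int\nabla_\xi f(\eta')\,h(\eta\cup\xi)\,d\lambda(\xi)\\
 =\int_{\Gamma_0^+}p(\eta^+\cup\zeta)\int_{\Gamma_0^-}\nabla_{\xi^-}f(\eta'\cup\zeta)\,k_\inv^{\eta^+\cup\zeta}(\eta^-\cup\xi^-)\,d\lambda(\xi^-)\,d\lambda(\zeta).
\end{multline}
Fubini's theorem applies because $c_\pm$ is exponentially bounded. Insert \eqref{EQ:SKEW} into each term of $\Eo h$. The inner integrals add up to zero by stationarity of $k_\inv^{\eta^+\cup\zeta}$. Hence $h=\Pi m$.

Now let $\eta\in\Gamma_0^+$ and $x\in X^+\setminus\eta$. Then \eqref{EQ:SKEW} and \eqref{EQ:DUAL} give
\begin{equation}\label{EQ:AVID}
\begin{split}
 \int_{\Gamma_0^2}\nabla_\xi d^+(x,\eta)\,\Pi m(\eta\cup x\cup\xi)\,d\lambda(\xi)&=\int_{\Gamma_0^+}\nabla_\xi\ol d(x,\eta)\,m(\eta\cup x\cup\xi)\,d\lambda(\xi),\\
 \int_{\Gamma_0^2}\nabla_\xi b^+(x,\eta)\,\Pi m(\eta\cup\xi)\,d\lambda(\xi)&=\int_{\Gamma_0^+}\nabla_\xi\ol b(x,\eta)\,m(\eta\cup\xi)\,d\lambda(\xi).
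\end{split}
\end{equation}
Subtract $d^+(x,\eta)m(\eta\cup x)$ from both sides of the first identity. In each identity take the supremum over $|m|\leq\chi_\Lambda W_1$ and over $\Lambda$. Since $\|\Pi m\|_1\leq1$, we obtain at $(x,\eta)$
\[
 |\ol d-d^+|+[\,\ol d\,]-\ol d\leq[d^+]-d^+,\qquad [\,\ol b\,]\leq[b^+].
\]
Let $\ol M,\ol c$ be formed from the averaged rates. Summing over the particles gives, on $\Gamma_0^+$,
\[
 |\ol M-M_+|+\ol c-\ol M\leq c_+-M_+\leq qM_++\kappa_+|\eta|\leq q\ol M+|\ol M-M_+|+\kappa_+|\eta|.
\]
This is (A2) for the averaged rates. Finally, \eqref{EQ:AVID} extends to all $m\in\K_1$ by bounded pointwise convergence of $\chi_\Lambda m$. Hence $\ol L^\Delta m=(\So\Pi m)^+$. \qed

\section{Proof: Stochastic averaging principle}
We write $L_\e^\Delta=\So+\frac1\e\Eo=-M+J$. In Steps 1--4 we put $Pk=\Pi k^+$. Then $\Eo P=0$, $(k-Pk)^+=0$ and $\|Pk\|_r\leq\|k\|_r$ for $r\in(q,1]$.

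\subsection*{Step 1. Convergence on the whole time axis}
We prove Theorem \ref{TH:HIGH}(a). Let $h_t=\Pi\ol k_t$ and $w_t=k_t^\e-h_t$, so that $\|w_t\|_1\leq2\|k_0\|_1$. Fix a sequence $\e=\e_n\to0$ and put
\[
 \varphi_\delta^n=\sup_{t\geq\delta}|w_t|,\qquad \varphi=\sup_{\delta>0}\limsup_{n\to\infty}\varphi_\delta^n\in\K_1.
\]
By Fatou's lemma,
\begin{equation}\label{EQ:FATOU}
 \limsup_n|J_\pm|\varphi_\delta^n\leq qM_\pm\|\varphi\|_1W_1.
\end{equation}

Let $\eta\in\Gamma_0^+$. At $\eta$ we have $w_0=0$, and $\partial_tw=\So w$ by Theorem \ref{TH:AV}(c). Use the bound $|\So w|\leq2\|k_0\|_1c_+W_1$ up to time $\delta$, and variation of constants afterwards. This gives
\[
 \sup_{t\geq0}|w_t|\leq2\delta\|k_0\|_1c_+W_1+M_+^{-1}|J_+|\varphi_\delta^n,
\]
where the last term is absent if $M_+(\eta)=0$. Letting $n\to\infty$ and then $\delta\to0$, we get
\begin{equation}\label{EQ:BDRY}
 \limsup_n\sup_{t\geq0}|w_t(\eta)|\leq q\|\varphi\|_1W_1(\eta).
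\end{equation}

Now let $\eta^-\neq\emptyset$. The function $t\mapsto h_t(\eta)$ is bounded and uniformly continuous on $[0,\infty)$. Indeed, $\ol k_t$ is Lipschitz in $t$ at each point. So $|t_i-s_i|\to0$ implies that $\ol k_{t_i}-\ol k_{s_i}\to0$ boundedly and pointwise, and $\Pi$ preserves this convergence. Since $\Eo h_t=0$, we have
\[
 \e\,\partial_tk^\e=-M_-(k^\e-h)+J_-w+\e\,\So k^\e.
\]
With $a=M_-(\eta)/\e$ this gives, for $t\geq2\delta$,
\[
 w_t=e^{-a(t-\delta)}(k_\delta^\e-h_t)+\int_\delta^tae^{-a(t-s)}\Big(h_s-h_t+\frac{J_-w_s+\e\,\So k_s^\e}{M_-}\Big)ds.
\]
As $n\to\infty$ we have $a\to\infty$, so all terms except the one with $J_-$ vanish uniformly in $t\geq2\delta$. By \eqref{EQ:FATOU}, $\varphi(\eta)\leq q\|\varphi\|_1W_1(\eta)$.

Together with \eqref{EQ:BDRY} this shows $\|\varphi\|_1\leq q\|\varphi\|_1$. Hence $\varphi=0$, and with \eqref{EQ:BDRY} both pointwise assertions follow. The remaining ones follow by dominated convergence and (F1). \qed

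\subsection*{Step 2. The rate at high mortality}
We prove Theorem \ref{TH:HIGH}(b). Put $B=\|k_0\|_\rho$. We have $\|h_t\|_\rho\leq B$ and $\|\So k\|_1\leq\Theta\|k\|_\rho$. The difference quotients of $\ol k_t$ are therefore bounded in $\K_1$, and so $\partial_th=\Pi\partial_t\ol k=P\So h$. Consequently
\[
 \partial_tw=L_\e^\Delta w+f,\qquad f=(1-P)\So h.
\]
The source $f$ vanishes on $\Gamma_0^+$, and $M\geq M_*/\e$ elsewhere. Hence $|f|\leq\alpha MW_1$ with $\alpha=2\Theta B\e/M_*$.

To account for the initial layer, let $\chi$ be the indicator of $\Gamma_0^+$, and let $\ell$ solve
\[
 \partial_t\ell=-M\ell+(1-\chi)J\ell,\qquad \ell_0=w_0=k_0-Pk_0.
\]
Lemma \ref{LEM:LIN}(b) with $r_0=\rho$ gives $\ell_t^+=0$ and $\|\ell_t\|_\rho\leq2Be^{-\lambda_0t/\e}$. The difference $w-\ell$ starts from $0$ and solves
\[
 \partial_t(w-\ell)=L_\e^\Delta(w-\ell)+f+\chi\,\So\ell.
\]
Lemma \ref{LEM:LIN}(a) with $r_0=1$ yields
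\[
 \|w_t-\ell_t\|_1\leq\frac{2\Theta B\e}{(1-q)M_*}+\int_0^\infty2\Theta Be^{-\lambda_0s/\e}ds\leq\frac{4\Theta B\e}{\lambda_0}.
\]
Both estimates follow.

Without feedback we have $h_t=\ol k_t\otimes k_\inv$, and $\partial_th=(\So h)^+\otimes k_\inv$ holds pointwise. Write $\So=\So_0+\widetilde\So$, where $\So_0$ has the rates $d^+(x,\eta^+)$, $b^+(x,\eta^+)$. As $\So_0$ acts on $\eta^+$ alone, it contributes neither to $f$ nor to $\chi\,\So\ell$. So only the bound $\|\widetilde\So k\|_1\leq\Theta\|k\|_\rho$ is needed, and this holds with $\widetilde c_+$ in place of $c_+$. \qed

\subsection*{Step 3. Expansion for short times}
In Steps 3 and 4 the assumptions of Theorem \ref{TH:LOW} are in force. Fix $\rho<r_1<r\leq1$, put $\sigma=\kappa_+/q$, and choose $\tau>0$ with $r_1e^{\sigma\tau}<r$. By Lemma \ref{LEM:LIN}(a), the solution operators $U_t^\e$ of $L_\e^\Delta$ and $\ol U_t$ of $\ol L^\Delta$ map $\K_{r_1}$ to $\K_r$ with norm at most $1$ for $t\leq\tau$. The next lemma is the classical Hilbert expansion with initial layer (see \cite{MB95}), carried out in the scale $(\K_r)$.

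\begin{lemma}\label{LEM:EXP}
Let $k\in\K_{r_1}$. There are functions $u_j,v_j$, $j\geq0$, such that $\|u_j(t)\|_r$ is bounded on $[0,\tau]$, $\|v_j(s)\|_r=O(e^{-\lambda_0s/2})$ on $[0,\infty)$, and for every $n$
\[
 \sup_{t\leq\tau}\Big\|U_t^\e k-\sum_{j<n}\e^j\big(u_j(t)+v_j(t/\e)\big)\Big\|_r=O(\e^n),\qquad 0<\e\leq1.
\]
Moreover $u_0(t)=\Pi\ol U_tk^+$, $v_0^+=0$ and $\|v_0(s)\|_r\leq e^{-\lambda_0s}\|k-Pk\|_{r_1}$.
\end{lemma}
\begin{proof}
Let $I=(r_1,re^{-\sigma\tau}]$. Let $\mathcal U$ be the class of functions $u$, smooth in $t\in[0,\tau]$ at each $\eta$, with
\[
 \sup_t\|\partial_t^iu(t)\|_{r'e^{\sigma t}}<\infty\qquad\text{for all }i\geq0,\ r'\in I.
\]
Let $\mathcal V$ be the class of functions $v$, continuous in $s\geq0$ at each $\eta$, with $\sup_se^{\lambda_0s/2}\|v(s)\|_{r'}<\infty$ for all $r'\in I$. We use the same names for functions on $\Gamma_0^+$.

By (A2), $c_+$ is polynomially bounded. Hence for $q<r''<r'\leq1$ the operator $\So:\K_{r''}\to\K_{r'}$ is bounded by a constant depending only on $r''/r'$. Next, let $g\in\K_{r'}$ with $g^+=0$ and $r'\geq\rho$. The contraction argument of Section 4.2 gives a unique $h=:\Eo^{-1}g$ with $\Eo h=g$ and $h^+=0$, and $\|h\|_{r'}\leq\|g\|_{r'}/\lambda_0$. The operators $\So$, $\Pi$, $\Eo^{-1}$ commute with bounded pointwise limits, and hence with $\partial_t$ on $\mathcal U$. Since $I$ is open on the left, they preserve $\mathcal U$ and $\mathcal V$.

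Put $u_{-1}=v_{-1}=0$. Suppose that $u_{j-1}\in\mathcal U$ and $v_{j-1}\in\mathcal V$ are given, with $((\partial_t-\So)u_{j-1})^+=0$. Define
\[
 u_j^\perp=\Eo^{-1}(\partial_t-\So)u_{j-1}\in\mathcal U,\qquad y_j(s)=-\int_s^\infty(\So v_{j-1}(s'))^+ds'\in\mathcal V,
\]
and solve
\begin{align*}
 \partial_tm_j&=\ol L^\Delta m_j+(\So u_j^\perp)^+, & m_j(0)&=\delta_{j0}k^+-y_j(0),\\
 \partial_sv_j^\perp&=\Eo v_j^\perp+(1-P)\So v_{j-1}, & v_j^\perp(0)&=\delta_{j0}(k-Pk)-u_j^\perp(0).
\end{align*}
Lemma \ref{LEM:LIN}(a), applied with each $r_0\in I$, bounds $m_j$. The equation and $\ol L^\Delta m=(\So\Pi m)^+$ then bound its time derivatives one after the other. So $m_j\in\mathcal U$. Lemma \ref{LEM:LIN}(b) gives $v_j^\perp\in\mathcal V$ and $(v_j^\perp)^+=0$. The functions $u_j=\Pi m_j+u_j^\perp$ and $v_j=\Pi y_j+v_j^\perp$ satisfy
\begin{gather*}
 \Eo u_j=(\partial_t-\So)u_{j-1},\qquad ((\partial_t-\So)u_j)^+=0,\\
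 \partial_sv_j=\Eo v_j+\So v_{j-1},\qquad u_j(0)+v_j(0)=\delta_{j0}k.
\end{gather*}
So the recursion continues, and $u_0,v_0$ are as stated.

The sum $Z_t=\sum_{j\leq n}\e^j(u_j(t)+v_j(t/\e))$ has $Z_0=k$, and by telescoping
\[
 (\partial_t-L_\e^\Delta)Z_t=\e^n\big((\partial_t-\So)u_n(t)-\So v_n(t/\e)\big).
\]
Lemma \ref{LEM:LIN}(a) with $r_0=re^{-\sigma\tau}$ gives $\sup_{t\leq\tau}\|U_t^\e k-Z_t\|_r=O(\e^n)$. The term $j=n$ of $Z_t$ is also $O(\e^n)$.
\end{proof}

\subsection*{Step 4. Continuation of the expansion}
Step 3 leads from $\K_{r_1}$ to the larger space $\K_r$. An interpolation of Landau--Kolmogorov type leads back.

\begin{lemma}\label{LEM:INT}
If $(k^\e)$ is bounded in $\K_\rho$ and expandable in $\K_r$, then it is expandable in $\K_{r_1}$, with the same coefficients.
\end{lemma}
\begin{proof}
Given $n$, choose $N\geq n$ with $\rho(r/\rho)^{n/N}\leq r_1$. Below, the constants $B_i$ do not depend on $\eta$ or $\e$. Put
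\[
 f(\e)=\frac{k^\e(\eta)}{W_\rho(\eta)},\qquad \alpha_j=\frac{a_j(\eta)}{W_\rho(\eta)},\qquad \delta=(\rho/r)^{|\eta|/N}\leq1.
\]
By assumption,
\begin{equation}\label{EQ:TWO}
 |f(\e)|\leq B_1,\qquad \Big|f(\e)-\sum_{j<N}\alpha_j\e^j\Big|\leq B_1(\e/\delta)^N.
\end{equation}
The polynomial is thus bounded by $2B_1$ at the $N$ points $\e=i\delta/N$, $1\leq i\leq N$. Lagrange interpolation gives $|\alpha_j|\leq B_2\delta^{-j}$ for $j<N$. It follows that
\[
 \Big|f(\e)-\sum_{j<n}\alpha_j\e^j\Big|\leq B_3(\e/\delta)^n,\qquad 0<\e\leq1.
\]
Indeed, for $\e\leq\delta$ use the second bound in \eqref{EQ:TWO} and estimate the terms with $n\leq j<N$. For $\e>\delta$ use the first bound and estimate the terms with $j<n$. Finally, $\delta^{-n}W_\rho\leq W_{r_1}$ by the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:LOW}]
We may assume that $T$ is a multiple of $\tau$. Let $t_i=i\tau<T$, and suppose that $(k_{t_i}^\e)$ is expandable in $\K_{r_1}$ with coefficients $a_j$. This is true for $i=0$, with $a_0=k_0$. By uniqueness and linearity,
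\[
 k_{t_i+t}^\e=U_t^\e k_{t_i}^\e=\sum_{j<n}\e^jU_t^\e a_j+O(\e^n)\quad\text{in }\K_r,
\]
uniformly in $t\leq\tau$. Apply Lemma \ref{LEM:EXP} to each $a_j$. For fixed $t\in(0,\tau]$ the layer terms are smaller than any power of $\e$. So $(k_{t_i+t}^\e)$ is expandable in $\K_r$, with leading coefficient $\Pi\ol U_ta_0^+$. By (R) and Lemma \ref{LEM:INT} it is expandable in $\K_{r_1}$. This completes the induction, and it shows that $a_0=Pa_0$ for $i\geq1$.

The pieces $\ol k_{t_i+t}:=\ol U_ta_0^+$ fit together to form a solution of the averaged hierarchy on $[0,T]$. The case $n=1$ reads
\[
 k_{t_i+t}^\e=\Pi\ol k_{t_i+t}+v_0(t/\e)+O(\e),
\]
uniformly in $t\leq\tau$. Here $v_0=0$ for $i\geq1$, while for $i=0$ we have $v_0^+=0$ and $\|v_0(s)\|_r\leq2A_0e^{-\lambda_0s}$. This gives both estimates. By (F2) and (R), $\ol k_t=\lim_\e(k_t^\e)^+$ is the correlation function of a state, and $\|\ol k_t\|_\rho\leq A_0$. Uniqueness follows from Theorems \ref{TH:FPE} and \ref{TH:AV}(c).
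\end{proof}

\subsection*{Step 5. General environments}
We prove Theorem \ref{TH:ENV} by adapting Kurtz's occupation measure argument \cite{Kur92} to correlation functions. Put $\Pi m=m\otimes k_\inv$. Then $\|\Pi m\|_1\leq\|m\|_1$, and \eqref{EQ:AVID} holds by Fubini's theorem. As in Section 4.2, the conclusion of Theorem \ref{TH:AV}(c) follows. So the averaged equation has at most one solution in $\Pc_\rho$.

By (R), every sequence $\e\to0$ has a subsequence along which $k^\e/W_\rho$ converges weak-$*$ in $L^\infty([0,T]\times\Gamma_0^2)$ to some $k/W_\rho$. For $G\in B_{bs}$, the functionals $\langle G,\So\,\cdot\,\rangle$ and $\langle G,\Eo\,\cdot\,\rangle$ are represented by elements of $L^1(W_1d\lambda)$, by \eqref{IBP}. Multiplying the hierarchy by $\e$ and passing to the limit gives
\[
 \int_0^T\varphi(t)\langle G,\Eo k_t\rangle\,dt=0,\qquad \varphi\in C_c^1(0,T).
\]
For $\varphi\geq0$ and $0\leq G^+\in B_{bs}(\Gamma_0^+)$ put
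\[
 g(\eta^-)=\iint\varphi(t)\,G^+(\eta^+)\,k_t(\eta^+\cup\eta^-)\,d\lambda(\eta^+)\,dt.
\]
This is the limit of the correlation functions of the $\Gamma^-$-marginals of the positive measures $\int\varphi(t)\,(KG^+)\mu_t^\e\,dt$. By (F2) it is a non-negative multiple of the correlation function of a state in $\Pc_\rho$. Since $\Eo$ acts on $\eta^-$ alone, $\Eo g=0$. Uniqueness of the stationary state gives $g=g(\emptyset)k_\inv$. As $\varphi$ and $G^+$ are arbitrary, $k_t=\Pi k_t^+$ for almost every $t$.

For $G\in B_{bs}(\Gamma_0^+)$, the functions
\[
 \langle G,(k_t^\e)^+\rangle=\langle G,k_0^+\rangle+\int_0^t\langle G,(\So k_s^\e)^+\rangle\,ds
\]
are uniformly Lipschitz in $t$ and converge for every $t$. Hence they converge uniformly. By (R) and (F2) the limits define states with correlation functions $\ol k_t$ and $\|\ol k_t\|_\rho\leq A_0$. We have $\ol k_t=k_t^+$ for almost every $t$, so the limit of the integral is $\int_0^t\langle G,\ol L^\Delta\ol k_s\rangle\,ds$. Thus every limit point is the unique solution of the averaged equation. \qed

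\end{document}
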